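# Distributed Lag Inference in the Generalized Dynamic Factor Model without Rank, Lag-Order or Growth Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gersing (2024a) proves that a regression on lagged principal components gives asymptotically normal estimates of the dynamic and the weak common component. His theory needs finitely many lags, a known number of static factors, a nonsingular variance of the stacked factors, and $\sqrt n/T+\sqrt T/n\to0$. We remove all four requirements by regressing on lags of the whole panel with a smooth eigenvalue cut-off. In the finite lag model the estimator keeps the parametric rate. With infinitely many lags and a window of length $p$, it is asymptotically normal with error of order $\sqrt{p/T}+n^{-1/2}$, whether or not static factors exist. We prove that the resulting confidence intervals are valid. They remain valid at the last observation under a spectral gap condition, which holds almost surely if pervasive loadings are drawn independently from a common law. We also show that least squares can be inconsistent when the stacked factors are singular.

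## 1 Introduction

Let $(y_{it})$ be a zero mean panel following the Generalized Dynamic Factor Model (GDFM) of Forni et al. (2000) and Forni and Lippi (2001):
$$y_{it}=\chi_{it}+\xi_{it},\qquad \chi_{it}=\sum_{h\ge0}K_i(h)\varepsilon_{t-h}.\tag{1}$$
Here $(\varepsilon_t)$ is $q$-dimensional orthonormal white noise and $(\xi_{it})$ is weakly dependent. If the panel has $r$ pervasive static factors $F_t$, then $\chi_{it}$ is the sum of a static common component $C_{it}=\Lambda_iF_t$ and a weak common component $e^\chi_{it}$ (Gersing et al., 2023).

Gersing (2024a) approximates (1) by the finite distributed lag model
$$\chi_{it}=\beta_ix_t,\qquad x_t=(F_t',\dots,F_{t-p}')',\tag{2}$$
and regresses $y_{it}$ on $r$ principal components and their lags. His Theorem 1 gives the rate $\min(n,T)^{-1/2}$. His Theorem 2 states that
$$\frac{\widehat\chi_{it}-\chi_{it}}{\sqrt{U_{it}/T+V_{it}/n}}\Rightarrow\mathcal N(0,1),\tag{3}$$
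and his Theorem 3 is the analogue for $e^\chi_{it}$. These limit theorems assume that

- (a) $p$ is finite, and $r$ is finite and known;
- (b) $\Gamma_x=\mathbb E x_tx_t'$ is nonsingular;
- (c) $\sqrt n/T\to0$ and $\sqrt T/n\to0$;
- (d) $\Lambda'\Lambda/n$ converges at a given rate to a matrix with distinct eigenvalues, and the inner products of strong and weak loadings stay bounded.

Condition (b) excludes a leading case. If $F_t=AF_{t-1}+B\varepsilon_t$ with $q<r$, some linear combination of $F_t-AF_{t-1}$ vanishes, so $\Gamma_x$ is singular for every $p\ge1$.

We prove (3) without (a)–(d). Stack the panel and $p$ of its lags in a vector $Y_t$, and let $\widehat\Sigma=(nT)^{-1}\sum_tY_tY_t'$. Our estimator is the coordinate of $\phi(\widehat\Sigma)Y_t$ belonging to unit $i$ and lag zero, where $\phi$ is a smooth function that deletes small eigenvalues. Equivalently, we regress $y_{it}$ on the lags of all principal components and drop the directions of small variance. Onatski's (2012) inconsistency result for weak factors does not apply, because a lagged factor that is weak in $y_t$ is pervasive in $Y_t$.

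The paper makes four contributions.

First, in model (2) we obtain (3) at the parametric rate, for any rank of $\Gamma_x$ and any relative growth of $n$ and $T$. Neither $r$ nor $q$ is used.

Second, we obtain (3) in model (1) itself, for impulse responses that need only decay polynomially. They need not be rational, and no static factor structure is required. With leads and lags it suffices that the shocks are pervasive at every frequency. With lags only, we need a spectral gap. The gap follows from a strict minimum phase condition, and it holds with no phase condition for pervasive i.i.d. loadings.

Third, we treat the weak common component in both models, and we prove consistency of the variance estimators.

Fourth, we settle the role of (b)–(d) for least squares. Conditions (c) and (d) can be dropped, but without (b) even consistency can fail.

Our conditions on the disturbances differ from the high-level moment conditions of Gersing (2024a) and are not implied by them. In particular, we take the idiosyncratic terms to be independent of the shocks, which is one of the two options in his Assumption E4(iv).

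For the static common component, Bai (2003, Theorem 3) already showed that no growth restriction is needed. For model (1), the closest work is Barigozzi et al. (2024). Their limit theory builds on the method of Forni et al. (2017), which starts from a spectral density estimate, uses rational filters and needs $q$. Gersing et al. (2023) give consistency rates for spectral estimators of $\chi_{it}$ and $e^\chi_{it}$. Peña et al. (2019) prove consistency of a one-sided time domain method in a finite-dimensional model.

Taking principal components of stacked data is an old idea. It appears in Stock and Watson (2002) and in singular spectrum analysis (Broomhead and King, 1986), for a variant of which Agarwal et al. (2020) prove mean square bounds. Entrywise limit theory is available for low-rank signals (e.g. Agterberg et al., 2022). In our problem the rank grows, and eigenvalues may lie arbitrarily close to the cut-off.

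Section 2 gives the representation theory and Section 3 the limit theorems. Section 4 compares the estimator with least squares. All proofs are in the Appendix.

## 2 Representation Theory: A Spectral Gap for the Stacked Panel

A *window* is $J=\{0,\dots,p\}$ (one-sided) or $J=\{-p,\dots,p\}$ (two-sided). Its limit as $p\to\infty$ is $\mathbb J=\mathbb N_0$ or $\mathbb J=\mathbb Z$. We observe $y_{i,t-j}$ for $i\le n$, $1\le t\le T$ and $j\in J$. For a one-sided window, $t=T$ is thus the last observation. Put
$$m=\min(n,T),\qquad d=|J|,\qquad \delta=\sqrt{d/T}+n^{-1/2}.$$
Let $Y_t,X_t,\Xi_t\in\mathbb R^{nd}$ have coordinates $y_{l,t-j}$, $\chi_{l,t-j}$, $\xi_{l,t-j}$, indexed by $(l,j)$. Let $u_i$ be the unit vector of coordinate $(i,0)$.

**Assumption E1 (Common Component).** The orthonormal white noise $(\varepsilon_t)$ is strictly stationary with absolutely summable fourth cumulants. Moreover $\|K_i(h)\|\le a_h$ with $\sum_ha_h<\infty$, and $\liminf_n n^{-1}\sum_{i\le n}\mathbb E\chi_{it}^2>0$.

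The next assumption is used only for model (2) and for the weak common component. Write $\Lambda$ for the $n\times r$ matrix with rows $\Lambda_i$.

**Assumption E2 (Static Structure).** We have $\chi_{it}=\Lambda_iF_t+e^\chi_{it}$, where $F_t=k_F(L)\varepsilon_t$ is a causal, absolutely summable filter, $\mathbb EF_tF_t'=I_r$ and $\mathbb EF_te^\chi_{it}=0$. Moreover $\Lambda'\Lambda/n\to\Gamma_\Lambda>0$ and $\sum_{i\ge1}\mathbb E(e^\chi_{it})^2<\infty$.

In model (2), the last condition is equivalent to Gersing's bound on the eigenvalues of the weak loadings.

Let $K^n(h)$ have rows $K_1(h),\dots,K_n(h)$, and let $\underline K^n(z)=\sum_hK^n(h)z^h$. Define $\mathcal K:\ell^2(\mathbb Z)^q\to\ell^2(\mathbb Z)^n$ and $M_J$ by
$$(\mathcal Kv)_j=n^{-1/2}\sum_{h\ge0}K^n(h)v_{j+h},\qquad M_J=\mathcal K'\Pi_J\mathcal K,$$
where $\Pi_J$ restricts to the coordinates in $J$. With $\varepsilon^t=(\varepsilon_{t-h})_{h\in\mathbb Z}$ we have $n^{-1/2}X_t=\Pi_J\mathcal K\varepsilon^t$. Hence $M_J$ has the same nonzero eigenvalues as $\Sigma=n^{-1}\mathbb EX_tX_t'$. The *gap condition* is that, for some $c>0$ and all large $n$,
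$$\operatorname{spec}(M_{\mathbb J})\subset\{0\}\cup[c,\infty).\tag{4}$$
It concerns only the infinite window. The finite matrix $\Sigma$ may have arbitrarily small positive eigenvalues.

**Proposition 1 (Sufficient Conditions for the Gap).** *Let $\|K_i(h)\|\le a_h$ with $\sum_ha_h<\infty$. Then (4) holds in each of the following cases.*

1. *The window is two-sided, and $n^{-1}\underline K^n(z)^*\underline K^n(z)\ge cI_q$ for $|z|=1$ and large $n$.*
2. *The window is one-sided, and the same bound holds for $|z|\le1$.*
3. *The window is one-sided, the filters $\underline K_i(z)=\sum_hK_i(h)z^h$ are i.i.d. draws, and $\mathbb E\,\underline K_i(z)^*\underline K_i(z)>0$ for $|z|=1$. In this case (4) holds almost surely.*

Case 1 is the usual pervasiveness of the shocks. Case 2 is a uniform version of the zero-freeness used by Anderson and Deistler (2008). See Gersing (2024b) for the existence of one-sided representations in general. In case 3 all our results hold conditionally on the loadings.

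Under E2, dominated convergence gives $n^{-1/2}\|\underline K^n(z)-\Lambda k_F(z)\|\to0$ uniformly on the closed disc. Case 2 therefore applies whenever $k_F(z)$ has rank $q$ there. Apart from zeros on the circle, this is the infinite lag model that (2) was meant to approximate.

**Example.** Take $\chi_{1t}=\varepsilon_t$ and $\chi_{it}=\varepsilon_t-3\varepsilon_{t-1}$ for $i\ge2$. Gersing (2024a, Section 2) notes that his method fails here. Case 1 covers this model, but no one-sided estimator can. Let all $\varepsilon_t$ and $\xi_{it}$ be independent standard normal. Then $\sum_{h\ge0}3^{-h}(\varepsilon_{t-h}-\xi_{1,t-h})$ is independent of all data up to time $t$. It has variance $9/4$ and covariance $1$ with $\chi_{1t}$. So $\chi_{1t}$ is conditionally normal with variance at least $4/9$. Thus (4) cannot simply be omitted.

We work in one of two settings.

**Setting F (finite lags).** The window is one-sided with fixed $p$, and E2 and (2) hold. The matrix $\Gamma_x$ may be singular, and $p$ may exceed the true order.

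**Setting I (infinite lags).** Condition (4) holds, and one of the following is true:

- $\sum_hh^\sigma a_h<\infty$ for some $\sigma>1$, and $p^{-\sigma}=o(\delta)$;
- $a_h$ decays geometrically, and $p\ge C_0\log m$.

The constant $C_0$ depends only on $c$ and $(a_h)$. In both settings, $\chi_{it}$ equals a combination of the large principal components of $X_t$ up to an error $o(\delta)$; see Lemma C.3.

## 3 Estimation

Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. For a threshold $\tau>0$ put $\phi(x)=\varphi(x/\tau)$. Functions of a symmetric matrix act on its eigenvalues.

Let $Z$ and $G$ be the $T\times nd$ matrices with rows $(nT)^{-1/2}Y_s'$ and $(nT)^{-1/2}X_s'$. Define
$$\widehat P=\phi(ZZ'),\quad \widehat W=\phi(Z'Z)u_i,\qquad P=\phi(GG'),\quad W=\phi(G'G)u_i.$$
The estimator is
$$\widehat\chi_{it}=\widehat W'Y_t=\sum_{s=1}^T\widehat P_{ts}\,y_{is}.\tag{5}$$
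The weights $P$ and $W$ are those it would use in the absence of noise. They are measurable with respect to $\mathcal F=\sigma(\varepsilon_s:s\in\mathbb Z)$.

A superscript $0$ denotes the same objects for the window $\{0\}$, padded with zeros where needed. We write $\widehat C_{it}$ for (5) with that window, and set $\widehat e^\chi_{it}=\widehat\chi_{it}-\widehat C_{it}$.

### 3.1 Consistency

Let $\gamma_{il}(h)=\sup_t|\operatorname{Cov}(\xi_{it},\xi_{l,t-h})|$.

**Assumption E3 (Idiosyncratic Component).** The array $(\xi_{it})$ has mean zero and is independent of $\mathcal F$. Moreover:

- (i) $\sup_i\sum_{l,h}\gamma_{il}(h)<\infty$, and the fourth cumulants are absolutely summable over three of their arguments, uniformly in the fourth.
- (ii) The $n\times(T+d-1)$ matrix of idiosyncratic terms has spectral norm $O_P(\sqrt n+\sqrt T)$.
- (iii) $\operatorname{Var}(\sum v_{it}\xi_{it})\ge c\sum v_{it}^2$ for finitely supported constants $v_{it}$.
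- (iv) Such sums, standardised, converge to $\mathcal N(0,1)$ whenever $\max v_{it}^2/\sum v_{it}^2\to0$.

This allows serial dependence, cross-sectional dependence and heteroskedasticity. For example, let
$$\xi_{it}=\sum_{k,h}c_{it}(k,h)\zeta_{i-k,t-h},\qquad\sum_{k,h}\sup_{i,t}|c_{it}(k,h)|<\infty,\tag{6}$$
where the $\zeta_{it}$ are independent and standardised with bounded fourth moments. Then (i) is immediate. Part (ii) follows term by term from Latała (2005): an $n\times T$ matrix of independent centred entries with bounded fourth moments has expected norm $O(\sqrt n+\sqrt T)$. Given (iii), part (iv) follows from Lyapunov's theorem.

**Assumption E4 (Tuning).** We have $\tau\to0$, $\log(1/\tau)=o(\log m)$, and $p\le m^\alpha$ for some $\alpha<1/3$.

One may take $\tau=1/\log m$. In Setting I, admissible $p$ exist along every sequence $n,T\to\infty$ as soon as $\sigma>3/2$.

In Theorems 1–4 we assume E1, E3, E4, and Setting F or I. Limits are taken along any sequence with $n,T\to\infty$. Unless stated otherwise, $i$ and $t$ may depend on $(n,T)$. We write $A^+$ for the Moore–Penrose inverse, and $X\asymp_PY$ if $X/Y$ and $Y/X$ are both $O_P(1)$.

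**Theorem 1 (Expansion and Rate).** *We have*
$$\widehat\chi_{it}-\chi_{it}=\sum_{s=1}^TP_{ts}\xi_{is}+W'\Xi_t+o_P(\delta)=O_P(\delta).$$
*In Setting F, let $\beta_i^*$ minimise $\beta(I_{p+1}\otimes(\Lambda'\Lambda)^{-1})\beta'$ subject to $\beta x_t=\chi_{it}$ almost surely. Then*
$$\widehat\chi_{it}-\chi_{it}=x_t'\Gamma_x^+\frac1T\sum_{s=1}^Tx_s\xi_{is}+\beta_i^*\big(I_{p+1}\otimes(\Lambda'\Lambda)^{-1}\Lambda'\big)\Xi_t+o_P(m^{-1/2}).\tag{7}$$

### 3.2 Asymptotic Normality

Define
$$U_{it}=T\operatorname{Var}\Big(\sum_sP_{ts}\xi_{is}\,\Big|\,\mathcal F\Big),\qquad V_{it}=n\operatorname{Var}(W'\Xi_t\mid\mathcal F).\tag{8}$$

**Theorem 2 (Asymptotic Normality of the Dynamic Common Component).** *Suppose that $\liminf\mathbb E\chi_{it}^2>0$ or that $T=O(nd)$. In Setting F suppose also that $x_t\neq0$ almost surely. Then $U_{it}/T+V_{it}/n\asymp_P\delta^2$ and*
$$\frac{\widehat\chi_{it}-\chi_{it}}{\sqrt{U_{it}/T+V_{it}/n}}\Rightarrow\mathcal N(0,1).$$
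*In Setting F, up to $o_P(1)$,*
$$U_{it}=x_t'\Gamma_x^+\Omega_T\Gamma_x^+x_t,\qquad V_{it}=\beta_i^*(I_{p+1}\otimes\Gamma_\Lambda^{-1})\Theta_n(I_{p+1}\otimes\Gamma_\Lambda^{-1})\beta_i^{*\prime},$$
*where $\Omega_T=\operatorname{Var}(T^{-1/2}\sum_sx_s\xi_{is})$ and $\Theta_n=\operatorname{Var}((I_{p+1}\otimes n^{-1/2}\Lambda')\Xi_t)$.*

So a fixed unit with a nonzero common component needs no relation between $n$ and $T$. If $\Gamma_x>0$, then $\beta_i^*=\beta_i$ and the variances are those of Gersing (2024a, Theorem 2).

For the weak component, define $U^w_{it}$ and $V^w_{it}$ by (8) with $P-P^0$ and $W-W^0$ in place of $P$ and $W$. In Setting F, add $F_t'\Omega^\chi_iF_t$ to $U^w_{it}$, where $\Omega_i^\chi$ is the long-run variance of $F_se^\chi_{is}$.

**Theorem 3 (Asymptotic Normality of the Weak Common Component).** *Assume E2. Suppose that $\liminf\mathbb E(e^\chi_{it})^2>0$ or that $T=O(nd)$. In Setting F suppose also that $i$ is fixed, that the shocks are i.i.d. with eight moments, and that $x_t\ne\operatorname{proj}(x_t\mid F_t)$ almost surely. Then $U^w_{it}/T+V^w_{it}/n\asymp_P\delta^2$ and*
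$$\frac{\widehat e^\chi_{it}-e^\chi_{it}}{\sqrt{U^w_{it}/T+V^w_{it}/n}}\Rightarrow\mathcal N(0,1).$$

### 3.3 Confidence Intervals

We estimate the variances by truncated sums, in the manner of Conley (1999) and Bai and Ng (2006).

**Assumption E5 (Neighbourhoods).** There is a known symmetric, reflexive relation $\sim$ on the units, under which each unit has at most $b$ neighbours. Here $\log b=o(\log m)$ and
$$\max_{l\le n}\Big\{\sum_{l'\not\sim l}\sum_h\gamma_{ll'}(h)+\sum_{|h|>b}\gamma_{ll}(h)\Big\}\to0.$$

In (6) one can take $l\sim l'$ when $|l-l'|<b/2$, with $b\to\infty$ slowly. Put $\widehat\xi_{ls}=y_{ls}-\widehat\chi_{ls}$ and
$$\widehat A_s=\widehat P_{ts}\widehat\xi_{is},\qquad\widehat B_l=\sum_{j\in J}\widehat W_{lj}\widehat\xi_{l,t-j},\qquad\widehat S=\sum_{|s-s'|\le b}\widehat A_s\widehat A_{s'}+\sum_{l\sim l'}\widehat B_l\widehat B_{l'}.$$
Define $\widehat S^w$ in the same way from $\widehat P-\widehat P^0$ and $\widehat W-\widehat W^0$. In Setting F, add to it $\sum_{|s-s'|\le b}\widehat P^0_{ts}\widehat P^0_{ts'}\widehat e^\chi_{is}\widehat e^\chi_{is'}$.

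**Theorem 4 (Feasible Inference).** *Assume E5, and let $1\le t-j\le T$ for all $j\in J$. Under the conditions of Theorems 2 and 3, respectively,*
$$\frac{\widehat S}{U_{it}/T+V_{it}/n}\to_P1,\qquad\frac{\widehat S^w}{U^w_{it}/T+V^w_{it}/n}\to_P1.$$
*Hence the normal intervals with standard errors $|\widehat S|^{1/2}$ and $|\widehat S^w|^{1/2}$ have asymptotically exact coverage and length of order $\delta$. For a one-sided window this includes $t=T$.*

**Remark (Length).** With geometric decay and $p\asymp\log m$, we have $\delta\asymp\sqrt{(\log T)/T}+n^{-1/2}$. A standard Bayesian argument shows that this order cannot be improved uniformly. Take independent standard normal shocks and noise. Let $\chi_{it}=\varepsilon_t$ for $i\ge2$ and $\chi_{1t}=\varepsilon_t+\sum_{h=1}^k\theta_h\varepsilon_{t-h}$.

If $\theta=0$ is known, then $\chi_{1t}$ given the data is normal with variance $1/(n+1)$. Alternatively, reveal the shocks, draw the $\theta_h$ independently from $\mathcal N(0,1/T)$, and take $k=\lfloor c\log T\rfloor$. Then $\chi_{1t}$ is conditionally normal with variance $(1+o_P(1))k/(2T)$. For small $c$, these responses obey a given geometric bound with probability tending to one.

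## 4 Comparison with Least Squares

Let $\widehat\chi^{LS}_{it}$ be Gersing's estimator, the fitted value from regressing $y_{it}$ on $r$ principal components and $p$ of their lags.

**Proposition 2.** *Assume E1, E3, E4 and Setting F.*

1. *If $\Gamma_x>0$, then $\widehat\chi^{LS}_{it}-\widehat\chi_{it}=o_P(m^{-1/2})$, and likewise for the weak component. So Theorems 1–4 hold for least squares.*
2. *There is a Gaussian model with $q=1$, $r=2$, $p=1$ and singular $\Gamma_x$, and a sequence $n,T\to\infty$, along which $\widehat\chi^{LS}_{11}-\chi_{11}\to_P\xi_{11}$.*

The reason for part 2 is scale invariance. Least squares treats the estimation error in a null direction of $\Gamma_x$ as a full regressor, however small it is. That regressor can be a dummy for a single date.

## 5 Conclusion

With an eigenvalue cut-off, distributed lag regression gives valid inference in the GDFM with finitely or infinitely many lags. It needs neither a spectral density estimate nor the number of factors. Three limits remain: we do not claim that the exponent $1/3$ in E4 is sharp, a target that vanishes identically is covered only when $T=O(nd)$, and the feasible intervals need the neighbourhoods in E5.

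# Appendix

**Additional notation.** Put
$$z_s=n^{-1/2}Y_s,\quad g_s=n^{-1/2}X_s,\quad N=Z-G,\quad\widehat\Sigma=Z'Z,\quad\widetilde\Sigma=G'G,\quad\eta=\sqrt{d/m}.$$
Let $\psi(x)=\phi(x)/x$, $\Psi=\psi(\widetilde\Sigma)G'$ and $\widehat\Psi=\psi(\widehat\Sigma)Z'$. Then $P_{ts}=T^{-1}g_t'\psi(\widetilde\Sigma)g_s$.

We write $P_t$ for row $t$ of $P$, and $\iota_t$ for the unit vector of date $t$. The blocks of $W$ and $G$ belonging to unit $l$ are $W_l\in\mathbb R^d$ and $G_l\in\mathbb R^{T\times d}$. A superscript, as in $y^l$ or $\xi^l$, denotes the $T$-vector of unit $l$. For a finite array, $|x|_4$ is the fourth root of the average of its fourth powers.

We write $O^*(x)$ for $O_P(\tau^{-k}x)$ with some fixed $k$. By E4, $d\eta=(d^3/m)^{1/2}$ decays like a power of $m$. So $O^*(d\eta)=o_P(1)$, even after multiplication by $b$.

We use the standard bound $\|f(A)-f(B)\|_F\le\operatorname{Lip}(f)\|A-B\|_F$ for symmetric $A,B$. For this and for the Fourier argument in Lemma C.4, see Aleksandrov and Peller (2016).

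## A Proofs of Main Theorems

**Proof of Theorem 1.** Lemma C.4 gives
$$\widehat\chi_{it}=\sum_sP_{ts}\chi_{is}+\sum_sP_{ts}\xi_{is}+W'\Xi_t+O^*(d\eta\,m^{-1/2}),$$
and the remainder is $o_P(\delta)$. The first sum is $\chi_{it}+o_P(\delta)$ by Lemmas C.3 and C.5. The conditional variance of the next two terms is at most $C(\|P_t\|^2+\|W\|^2)$, which is $O_P(\delta^2)$ by Lemma C.6.

In Setting F, replace $P_{ts}$ by $T^{-1}x_t'\Gamma_x^+x_s$ and $W$ by $n^{-1/2}v_i$. By Lemmas C.2, C.3 and C.6, this changes the $\mathcal F$-measurable coefficient vectors by $o_P(m^{-1/2})$ in norm. This gives (7). ∎

**Proof of Theorem 2.** We first prove a claim. Let $\pi\in\mathbb R^T$ and $\varpi\in\mathbb R^{nd}$ be $\mathcal F$-measurable with
$$\|\pi\|+\|\varpi\|\asymp_P\delta,\qquad\max_s|\pi_s|=O^*(dT^{-3/4}),\qquad\max_l\|\varpi_l\|=O^*(1/n).\tag{A.1}$$
Let $\varsigma^2$ be the sum of the conditional variances of $\pi'\xi^i$ and $\varpi'\Xi_t$. The claim is that $\varsigma\asymp_P\delta$, and that the law of $(\pi'\xi^i+\varpi'\Xi_t)/\varsigma$ given $\mathcal F$ converges to $\mathcal N(0,1)$ in probability.

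The order of $\varsigma$ follows from E3(i) and (iii). By E3(i), the conditional covariance of the two terms is at most
$$Cd\max_s|\pi_s|\max_{l,j}|\varpi_{lj}|=O^*(d^2T^{-3/4}n^{-1})=o_P\big(\sqrt{d/(nT)}\big)=o_P(\delta^2).$$
So their sum has conditional variance $\varsigma^2(1+o_P(1))$. Its largest coefficient is $o_P(\delta)$. Apply E3(iv) conditionally on $\mathcal F$, along almost surely convergent subsequences. This proves the claim.

Take $\pi=P_t$ and $\varpi=W$. Lemma C.6 gives the upper bounds in (A.1), and also $\|P_t\|\asymp_P\sqrt{d/T}$. This suffices if $T=O(nd)$. Otherwise use $\sqrt nW=w_i+o_P(1)$ and
$$\|\Sigma\|\,\|w_i\|^2\ge\mathbb E(w_i'g_t)^2=\mathbb E\chi_{it}^2-o(1).$$
The limit law now follows from Theorem 1.

In Setting F, each entry of $T^{-1}\sum_{s,s'}x_sx_{s'}'\operatorname{Cov}(\xi_{is},\xi_{is'})$ is a quadratic form in the shocks whose matrix has Frobenius norm $O(T^{-1/2})$. By Lemma C.1(i), the whole matrix equals its mean $\Omega_T$ up to $o_P(1)$. The replacements made for (7) then give the stated variances. ∎

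**Proof of Theorem 3.** Let $\pi=P_t-P^0_t$, $\varpi=W-W^0$, $f_s=F_se^\chi_{is}$ and $\mathcal Z_T=T^{-1/2}\sum_sf_s$. Theorem 1 and Lemma B.1 give
$$\widehat e^\chi_{it}-e^\chi_{it}=\pi'\xi^i+\varpi'\Xi_t-T^{-1/2}F_t'\mathcal Z_T+o_P(\delta).$$
By Lemma C.1(ii), $\mathcal Z_T=O_P(1)$.

The upper bounds in (A.1) follow from Lemmas B.1, C.2 and C.6. For the lower bound, $\sqrt n\varpi=w_i-v_i^0+o_P(1)$ and $(w_i-v_i^0)'g_t=e^\chi_{it}+o(1)$ in $L^2$. Hence $\|\varpi\|\asymp_Pn^{-1/2}$ if $\liminf\mathbb E(e^\chi_{it})^2>0$.

In Setting I, $\|P^0_t\|=O_P(T^{-1/2})$ and $d\to\infty$. So $\|\pi\|\asymp_P\sqrt{d/T}$ and the term in $\mathcal Z_T$ is $o_P(\delta)$. The claim finishes this case.

In Setting F, Lemma C.2(iii) gives $T\|\pi\|^2=x_t'\Gamma_x^+x_t-F_t'F_t+o_P(1)$. The leading term is the squared norm of the standardised residual of $x_t$ on $F_t$, so it is almost surely positive. Thus (A.1) holds.

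Truncate the filters of $F_s$ and $e^\chi_{is}$ at lag $k$, and recentre. By Lemma C.1(ii), this changes $(x_t,\mathcal Z_T)$ in $L^2$ by an amount that vanishes as $k\to\infty$, uniformly in $T$. The truncated summands are $k$-dependent, and all but boundedly many are independent of the truncated $x_t$. Together with the claim, this shows that
$$\big((\pi'\xi^i+\varpi'\Xi_t)/\varsigma,\ \mathcal Z_T,\ x_t\big)$$
converges in law to three independent components. The first two are $\mathcal N(0,1)$ and $\mathcal N(0,\Omega_i^\chi)$.

As in the previous proof, $m\varsigma^2$ is, up to $o_P(1)$, a quadratic polynomial in $x_t$ with bounded deterministic coefficients. Pass to any subsequence along which these coefficients and $m/T$ converge. The studentised error then has a limit that is standard normal given the limit of $x_t$. ∎

**Proof of Theorem 4.** Let $A_s=P_{ts}\xi_{is}$ and $B_l=\sum_jW_{lj}\xi_{l,t-j}$, and form $S$ from them in the same way as $\widehat S$. By E5 and Schur's test,
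$$\mathbb E[S\mid\mathcal F]=U_{it}/T+V_{it}/n+o(1)(\|P_t\|^2+\|W\|^2).$$
By Lemmas C.1(i) and C.6,
$$\operatorname{Var}(S\mid\mathcal F)\le Cb\big(\max_sP_{ts}^2\,\|P_t\|^2+\max_l\|W_l\|^2\|W\|^2\big)=o_P(\delta^4).$$
It remains to compare $\widehat S$ with $S$. Hölder's inequality and Lemma C.7 give
$$\|\widehat A-A\|\le T^{-1/2}\big(|T(\widehat P_t-P_t)|_4|\widehat\xi^i|_4+|TP_t|_4|\widehat\xi^i-\xi^i|_4\big)=\sqrt{d/T}\,O^*(d\eta).$$
With residuals averaged over the pairs $(l,t-j)$, they also give
$$\|\widehat B-B\|\le dn^{-1/2}|n(\widehat W-W)|_4|\widehat\xi|_4+\sqrt{nd}\max_l\|W_l\|\,|\widehat\xi-\xi|_4=n^{-1/2}O^*(d\eta).$$
Both neighbourhood matrices have norm at most $2b+1$, and $\|A\|+\|B\|=O_P(\delta)$. Hence $\widehat S-S=b\,\delta^2O^*(d\eta)=o_P(\delta^2)$.

The same argument applies to the differences of weights in $\widehat S^w$. For the extra term in Setting F, Lemmas B.1, C.2 and C.7 let us replace $T\widehat P^0_{ts}$ by $F_t'F_s$ and $\widehat e^\chi_{is}$ by $e^\chi_{is}$. So we need $T^{-1}\sum_{|s-s'|\le b}f_sf_{s'}'\to_P\Omega_i^\chi$.

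We use the following bound (Wu, 2005). Let $\zeta_s$ be a stationary causal function of i.i.d. shocks, and suppose that resampling $\varepsilon_{s-k}$ changes it by $\theta_k$ in $L^2$, with $\sum_k\theta_k<\infty$. Then its autocovariances are summable, and $\sum_{s\le T}\zeta_s$ has standard deviation at most $\sqrt T\sum_k\theta_k$.

With eight moments, the corresponding changes in $f_s$ are summable in $L^4$. So the bound applies to $f_s$, and to $f_sf_{s-h}'$ uniformly in $h$. The error is therefore $O_P(b/\sqrt T)+o(1)$. ∎

**Proof of Proposition 1.** In case 1, $M_{\mathbb Z}=\mathcal K'\mathcal K$ is unitarily equivalent to multiplication by $n^{-1}\underline K^n(z)^*\underline K^n(z)$ on the circle. This gives (4).

For the other cases, regard $M^n=M_{\mathbb N_0}$ as an operator on $\ell^2(\mathbb N_0)^q$, since it vanishes on the remaining coordinates. With $\mathsf S$ the forward shift,
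$$M^n=\sum_{h,k\ge0}\mathsf S^hE^n_{hk}\mathsf S'^k,\qquad E^n_{hk}=n^{-1}K^n(h)'K^n(k),\qquad\|E^n_{hk}\|\le a_ha_k.$$
If every $E^n_{hk}$ converges, then $M^n$ converges in norm to some $M\ge0$. Each $\mathsf S^h\mathsf S'^k-\mathsf S'^k\mathsf S^h$ has finite rank. So $M$ differs by a compact operator from the compression of $\lim\mathcal K'\mathcal K$, which is bounded below by the condition on the circle. Therefore $\ker M$ is finite-dimensional, and $M\ge c'>0$ on its orthogonal complement.

In case 2, every subsequence has a further subsequence with such a limit. Since $\langle\mathsf S'v,M\mathsf S'v\rangle\le\langle v,Mv\rangle$, the kernel is invariant under $\mathsf S'$. If it were nonzero, its complexification would contain an eigenvector $v=(z^hv_0)_{h\ge0}$ with $|z|<1$. But then
$$\langle v,Mv\rangle=\lim\frac{\|\underline K^n(z)v_0\|^2}{n(1-|z|^2)}>0,$$
a contradiction. So every limit is invertible, and $M^n$ is uniformly bounded below for large $n$.

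In case 3, $M^n$ is an average of i.i.d. positive operators $M^{(i)}$. The strong law gives $M^n\to M=\mathbb EM^{(1)}$ almost surely. Each of the finitely many basis vectors of $\ker M$ is almost surely annihilated by every $M^{(i)}$. So $M^n$ vanishes on $\ker M$, and it is eventually at least $c'/2$ on the complement. ∎

## B The Static Decomposition and Least Squares

In this section $D=n^{-1/2}\Lambda$, and all matrices refer to the window $\{0\}$. Put $v_i^0=D(D'D)^{-1}\Lambda_i'$.

**Lemma B.1.** *Under E1–E4, $\|\sqrt nW^0-v^0_i\|$ and $|\widehat C^i-C^i|_4$ are $O^*(m^{-1/2})$, and*
$$\widehat C_{it}-C_{it}=\sum_sP^0_{ts}\xi_{is}+W^{0\prime}\xi_t+F_t'\frac1T\sum_sF_se^\chi_{is}+o_P(m^{-1/2}).$$

*Proof.* We have $\sqrt nW^0=\psi(\widetilde\Sigma)T^{-1}\sum_sg_s\chi_{is}$, and the average is $D\Lambda_i'+O_P(m^{-1/2})$. Lemma C.2(iii) gives the first bound. By Lemma C.7(ii), it also holds for $\widehat W^0$. The second bound follows from $\widehat C_{is}=\sqrt n\widehat W^{0\prime}z_s$ and $v_i^{0\prime}z_s=C_{is}+n^{-1/2}v_i^{0\prime}(e^\chi_s+\xi_s)$.

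For the expansion, apply Lemma C.4 and split $\chi_{is}=C_{is}+e^\chi_{is}$. Lemmas C.2 and C.5 give $\sum_sP^0_{ts}C_{is}=C_{it}+o_P(m^{-1/2})$. The sum $\sum_sP^0_{ts}e^\chi_{is}$ is the inner product of
$$\psi(\widetilde\Sigma)g_t=D(D'D)^{-1}F_t+O^*(m^{-1/2})$$
with
$$D\frac1T\sum_sF_se^\chi_{is}+\frac1{\sqrt nT}\sum_se^\chi_se^\chi_{is}=O_P(m^{-1/2}).$$
By (C.1) below, $D'$ maps the second summand to $o_P(n^{-1/2})$. The first summand gives the stated term. ∎

**Proof of Proposition 2.** *Part 1.* Compute the principal components from all $T+p$ dates. We have $\|\widehat\Sigma-DD'\|=O_P(m^{-1/2})=o_P(\tau)$. So, with probability tending to one, $\widehat\Pi=\phi(\widehat\Sigma)$ is the projection on the first $r$ eigenvectors. By the Davis–Kahan theorem, it is within $O_P(m^{-1/2})$ of $D(D'D)^{-1}D'$.

In particular, the principal components estimator of $C_{it}$ is $\widehat C_{it}$ computed from these dates. By Lemmas B.1 and C.2(iii), the $p$ extra dates change it by $o_P(m^{-1/2})$.

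The principal components are an invertible transformation of $F_s+\widehat\theta_s$, where
$$\widehat\theta_s=n^{-1/2}(D'\widehat\Pi D)^{-1}D'\widehat\Pi(e^\chi_s+\xi_s).$$
Put $\theta_s=(\Lambda'\Lambda)^{-1}\Lambda'\xi_s$. By $\|N\|=O_P(m^{-1/2})$ and (C.1), $\widehat\theta_s-\theta_s$ is $o_P(m^{-1/2})$ in root mean square over $s$.

The same holds at any single date. Indeed $\|n^{-1/2}Z\xi_s\|=O_P(m^{-1/2})$ and $\widehat\Pi=\widehat\Psi Z$, so Lemmas C.1(v), C.2(iii) and C.4 give
$$n^{-1/2}D'\widehat\Pi\xi_s=n^{-1/2}D'\phi(\widetilde\Sigma)\xi_s+n^{-1/2}D'\Psi N\xi_s+O^*(1/m)=n^{-1/2}D'\xi_s+O^*(1/m).$$

Let $\widehat\vartheta_s$ and $\vartheta_s$ stack lags $0,\dots,p$ of $\widehat\theta_s$ and $\theta_s$, and put $\widehat x_s=x_s+\widehat\vartheta_s$. Then
$$\widehat\chi^{LS}_{it}-\chi_{it}=\beta_i\widehat\vartheta_t+\widehat x_t'\Big(\sum_s\widehat x_s\widehat x_s'\Big)^{-1}\sum_s\widehat x_s(\xi_{is}-\beta_i\widehat\vartheta_s).$$
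The time averages of $x_s\vartheta_s'$, $\vartheta_s\xi_{is}$ and $\vartheta_s\vartheta_s'$ are $O_P(1/m)$, by E3(i), Lemma C.1(i) and the boundedness of the $\Lambda_l$. Since $\Gamma_x>0$, the display reduces to (7).

*Part 2.* Let $\varepsilon_t$ be i.i.d. standard normal and $F_t=(\varepsilon_t,\varepsilon_{t-1})'$. Let $\Lambda_i=(2,0)$ for odd $i$ and $\Lambda_i=(0,1)$ for even $i$. Let the $\xi_{it}$ be independent normal, with variance $2$ at $t=0$ and $1$ otherwise.

Write $F^1,F^2\in\mathbb R^{T+1}$ for the factor paths over dates $0,\dots,T$. For fixed $T$ and $n\to\infty$, the matrix $(n^{-1}y_s'y_{s'})_{s,s'}$ converges almost surely to $I+A$, where
$$A=2F^1F^{1\prime}+\tfrac12F^2F^{2\prime}+\iota_0\iota_0'.$$
With probability tending to one as $T\to\infty$, the two largest eigenvalues of $A$ are of order $T$. The third is at most $1$, and $\iota_0'A\iota_0=O_P(1)$. So the leading two-dimensional eigenspace is well defined and does not contain $\iota_0$. It therefore has a basis $F^1+c_1\iota_0$, $F^2+c_2\iota_0$.

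Suppose $c_1=0$. Invariance of this space under $A$ gives
$$\varepsilon_{-1}+c_2=\tfrac12c_2(\|F^2\|^2+c_2\varepsilon_{-1}),\qquad\varepsilon_0=\tfrac12c_2F^{2\prime}F^1.$$
The first equation leaves at most two values of $c_2$, and they do not involve $\varepsilon_T$. The second then leaves at most two values of $\varepsilon_T$. So $c_1\ne0$ almost surely.

The four limiting regressors on $t=1,\dots,T$ therefore span the same space as $\varepsilon_t,\varepsilon_{t-1},\varepsilon_{t-2}$ and $1\{t=1\}$. These are almost surely linearly independent, so the fitted value at $t=1$ tends to $y_{11}$ as $n\to\infty$. Now let $n=n_T$ grow fast enough. ∎

## C Auxiliary Lemmas

Assumptions E1, E3 and E4 hold throughout.

**Lemma C.1 (Moments).** *For any window:*

- *(i) Let $\upsilon$ be the vector of all shocks, or of all idiosyncratic terms. Then $\operatorname{Var}(\upsilon'A\upsilon)\le C\|A\|_F^2$ and $\mathbb E\|A\upsilon\|^4\le C\|A\|_F^4$. For $\xi$ this holds given $\mathcal F$, with $\mathcal F$-measurable $A$.*
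- *(ii) Let $\zeta_s$ and $\bar\zeta_s$ be scalar filters of the shocks, the second with $\ell^1$ coefficient norm at most $C$. Then $\operatorname{Var}(T^{-1}\sum_s\bar\zeta_s\zeta_s)\le C\,\mathbb E\zeta_t^2/T$. In particular, $\mathbb E\|(\widetilde\Sigma-\Sigma)v\|^2\le Cd\,v'\Sigma v/T$ and $\|\widetilde\Sigma-\Sigma\|_F=O_P(d/\sqrt T)$.*
- *(iii) We have $\|\Sigma\|\le C$ and $\mathbb E\|g_s\|^4+\mathbb E\|z_s\|^4\le Cd^2$. Also $\|G\|=O_P(1)$, $\|G\|_F=O_P(\sqrt d)$, $\max_l\|G_l\|=O_P(n^{-1/2})$ and $\|N\|=O_P(\eta)$.*
- *(iv) For $\mathcal F$-measurable vectors, $\mathbb E[|x'Ny|^2\mid\mathcal F]\le C\eta^4\|x\|^2\|y\|^2$.*
- *(v) For $\mathcal F$-measurable $k$, $\sqrt T\iota_t'NN'Gk=O_P(\|k\|d^{3/2}/m)$ and $\sqrt nu_i'N'NG'k=O_P(\|k\|/m)$.*

*Proof.* (i) Expand the variance in covariances and fourth cumulants. The covariance operator is bounded. For the cumulant part use $|A_{\alpha\beta}A_{\alpha'\beta'}|\le(A_{\alpha\beta}^2+A_{\alpha'\beta'}^2)/2$. The second bound follows by applying the first to $A'A$.

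(ii) The average is a quadratic form with matrix $T^{-1}A_1'A_2$, where $\|A_1\|\le C$ and $\|A_2\|_F^2=T\,\mathbb E\zeta_t^2$. Apply (i), then sum over coordinates, using $\operatorname{tr}\Sigma\le Cd$.

(iii) Young's inequality gives $\|\mathcal K\|\le\sum_ha_h$. This bounds $\Sigma$, and with (ii) it bounds $G$. The moment bounds follow from (i). The matrix $N$ consists of $d$ blocks, each of norm $O_P(m^{-1/2})$ uniformly by E3(ii). Finally,
$$G_l=(nT)^{-1/2}\sum_{h}\sum_{k\le q}K_{lk}(h)\mathcal E_{hk},\qquad\mathcal E_{hk}=(\varepsilon_{k,s-j-h})_{s,j}.$$
By (ii), $\mathbb E\|T^{-1}\mathcal E_{hk}'\mathcal E_{hk}-I\|_F^2\le Cd^2/T$. So $\mathbb E\|\mathcal E_{hk}\|\le C\sqrt T$, and $|K_{lk}(h)|\le a_h$ gives the bound uniformly in $l$.

(iv) Lag $j$ contributes a conditional standard deviation of at most $C\|x\|\|y_{\cdot j}\|/\sqrt{nT}$. Sum over $j$ and use $d/(nT)\le\eta^4$.

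(v) The first expression is $n^{-1}T^{-1/2}\sum_{j,l,s}(Gk)_s\xi_{l,t-j}\xi_{l,s-j}$. By (i), applied for each $j$, its conditional standard deviation is at most $Cd\|Gk\|/\sqrt{nT}$. Its conditional mean is at most
$$\frac{d\|k\|}{nT}\sum_{l,s}\|g_s\|\gamma_{ll}(t-s)=O_P(\|k\|d^{3/2}/T).$$
The second expression is $n^{-1/2}T^{-1}\sum_{l,j,s}(G'k)_{lj}\xi_{is}\xi_{l,s-j}$. Its conditional standard deviation is at most $C\|G'k\|/\sqrt{nT}$. Its conditional mean is at most $Cn^{-1/2}\max_l\|G_l\|\|k\|$. ∎

**Lemma C.2 (Fixed Windows).** *Assume E2 and let $J=\{0,\dots,p\}$ with fixed $p\ge0$. Model (2) is not assumed. Put $D=I_{p+1}\otimes n^{-1/2}\Lambda$ and $\Sigma_\circ=D\Gamma_xD'$. There is $c_0>0$ such that, with $Q=1_{[0,c_0]}(\Sigma)$:*

- *(i) $\operatorname{tr}(Q\Sigma)=O(1/n)$, and eventually $\operatorname{rank}(I-Q)=\operatorname{rank}\Gamma_x$.*
- *(ii) Uniformly over $\beta$ with $\mathbb E(\beta x_t)^2\le C$, the minimum norm solution $v$ of $v'Dx_t=\beta x_t$ satisfies $\|v\|\le C$, $\|Qv\|=O(n^{-1/2})$ and $\|\beta x_t-v'(I-Q)g_t\|_{L^2}=o(n^{-1/2})$.*
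- *(iii) $\|\psi(\widetilde\Sigma)-\Sigma_\circ^+\|$ and $|(TP_{ts}-x_t'\Gamma_x^+x_s)_s|_4$ are $O^*(m^{-1/2})$.*

In Setting F we write $v_i$ for the solution with $\beta=\beta_i$. It equals $D(D'D)^{-1}\beta_i^{*\prime}$.

*Proof.* The $\Lambda_l$ are bounded. Splitting the sum at unit $k$ gives
$$\|\Lambda'e_t^\chi\|_{L^2}\le Ck+C\sqrt n\Big(\sum_{l>k}\mathbb E(e^\chi_{lt})^2\Big)^{1/2},\quad\text{so}\quad\|\Lambda'e_t^\chi\|_{L^2}=o(\sqrt n).\tag{C.1}$$
By E2 and Lemma C.1(i), $g_t-Dx_t$ is $O(n^{-1/2})$ in $L^4$. Hence $\|\Sigma-\Sigma_\circ\|_F=O(n^{-1/2})$. For large $n$, the nonzero eigenvalues of $\Sigma_\circ$ exceed some $2c_0>0$. By the Eckart–Young theorem, the eigenvalues of $\Sigma$ beyond the first $\operatorname{rank}\Gamma_x$ sum to at most $\mathbb E\|g_t-Dx_t\|^2$. This proves (i).

Since $D$ has full column rank, $D'\Sigma_\circ^+D$ is a generalized inverse of $\Gamma_x$. Also, $x_t$ lies in the range of $\Gamma_x$ almost surely. Thus $v=\Sigma_\circ^+D\Gamma_x\beta'$, which is bounded, and
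$$\|Qv\|\le\|Q\Sigma_\circ\|\,\|\Sigma_\circ^+v\|=O(n^{-1/2}).$$
By (i), $\|v'Qg_t\|_{L^2}=O(1/n)$. Because $v$ lies in the range of $D$, (C.1) gives $\|v'g_t-\beta x_t\|_{L^2}=o(n^{-1/2})$. This proves (ii).

For (iii), use the Lipschitz bound, the equality $\psi(\Sigma_\circ)=\Sigma_\circ^+$ for small $\tau$, and the identity $x_t'D'\Sigma_\circ^+Dx_s=x_t'\Gamma_x^+x_s$. ∎

**Lemma C.3 (Representation).** *In Setting F or I there is $c_0>0$ with the following properties. Put*
$$Q=1_{[0,c_0]}(\Sigma),\qquad w_l=\sqrt n(I-Q)u_l,\qquad\varrho_{lt}=\chi_{lt}-w_l'g_t.$$
*Then $\max_l\|w_l\|\le C$ and*
$$\rho:=\max_l\|\varrho_{lt}\|_{L^2}=o(\delta),\qquad\nu:=\operatorname{tr}\big(\Sigma1_{[0,2\tau]}(\Sigma)\big)\to0,\qquad\operatorname{tr}\phi^2(\Sigma)\asymp d.$$
*In Setting F, also $\|w_i-v_i\|=O(n^{-1/2})$.*

*Proof.* The variable $w_l'g_t$ is the projection of $\chi_{lt}$ on $(I-Q)g_t$. Moreover $\mathbb E(w'g_t)^2\ge c_0\|w\|^2$ whenever $Qw=0$. This bounds $w_l$. In Setting F all other claims then follow from Lemma C.2.

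In Setting I we show that small eigenvalues come only from the edge of the window. The method is the conjugation argument of Combes and Thomas (1973). Let $\omega(h)=(1+\kappa h)^\sigma$ in the polynomial case and $\omega(h)=e^{\kappa h}$ in the geometric case. Let $\mathcal D$ multiply coordinate $h$ by $\omega(\ell(h))$, where $\ell(h)=(p+1-|h|)_+$.

The function $\omega$ is submultiplicative and $\ell$ is 1-Lipschitz. Therefore
$$\|\mathcal D\mathcal K\mathcal D^{-1}-\mathcal K\|\le\sum_ha_h(\omega(h)-1),$$
and likewise for $\mathcal K'$. The bound vanishes as $\kappa\to0$. Write $M=M_{\mathbb J}$, and fix $\kappa$ so that $\|\mathcal DM\mathcal D^{-1}-M\|\le c/4$.

On the boundary of the $c/2$-neighbourhood of $[c,(\sum_ha_h)^2]$ in $\mathbb C$, condition (4) gives $\|\mathcal D(z-M)^{-1}\mathcal D^{-1}\|\le4/c$. Integrating $z^{-1}(z-M)^{-1}$ over this contour yields $\|\mathcal DM^+\mathcal D^{-1}\|\le C_1$, uniformly in $n$ and $p$.

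Set $c_0=1/(2C_1)$ and $R=1_{(0,c_0]}(M_J)$. Since $0\le M_J\le M$, the range of $R$ is orthogonal to $\ker M$. So
$$R=M^+MR=M^+\big(RM_JR+(M-M_J)R\big).$$
On $\mathbb J\setminus J$ the operator $\mathcal D$ is the identity. Hence $\mathcal D(M-M_J)=(\mathcal D\mathcal K'\mathcal D^{-1})\Pi_{\mathbb J\setminus J}\mathcal K$ is uniformly bounded. It follows that $\|\mathcal DR\|\le\frac12\|\mathcal DR\|+C$. As $\mathcal D$ is bounded for each $p$, we conclude that $\|\mathcal DR\|\le C$.

Let $k_l=(K_l(h)')_{h\ge0}$. Then $\varrho_{lt}=k_l'R\varepsilon^t$. Since $\ell(h)+h\ge p+1$,
$$\|\varrho_{lt}\|_{L^2}\le C\|\mathcal D^{-1}k_l\|\le\frac C{\omega(p+1)}\sum_ha_h\omega(h).$$
So $\rho=o(\delta)$, with $C_0=1/\kappa$ in the geometric case.

We compute the traces in the coordinates $h$. Coordinates $h<\min J$ contribute nothing. For $h\in J$, the diagonal block of $R$ has trace at most $C\omega(\ell(h))^{-2}$. For $h=p+k$, the diagonal block of $M_J$ has trace at most $\bar a_k=\sum_{j\ge k}a_j^2$, and $\sum_k\bar a_k<\infty$. Therefore
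$$\nu\le C\tau+\sum_{k\ge1}\min(2q\tau,\bar a_k)\to0,\qquad\operatorname{tr}\phi^2(\Sigma)\le qd+\sum_{k\ge1}\min(q,2\bar a_k/\tau).$$
In the polynomial case the last sum is $O(1/\tau)$, and $p^{-\sigma}=o(\delta)$ forces $p$ to exceed a power of $m$. In the geometric case it is $O(\log(1/\tau))=o(\log m)$. In both cases it is $o(d)$. Finally, $\operatorname{tr}\phi^2(\Sigma)\ge(\operatorname{tr}\Sigma-\nu)/\|\Sigma\|\ge c'd$ by E1. ∎

**Lemma C.4 (Effect of the Noise).** *For any window, the norms of $\psi(\widehat\Sigma)-\psi(\widetilde\Sigma)$, $\psi(ZZ')-\psi(GG')$ and $\widehat\Psi-\Psi$ are $O^*(\eta)$. Moreover*
$$\widehat W'Y_t=\sum_sP_{ts}\chi_{is}+\sum_sP_{ts}\xi_{is}+W'\Xi_t+O^*(d^{3/2}/m).$$

*Proof.* Let
$$H=\begin{pmatrix}0&G\\G'&0\end{pmatrix},\quad\Delta=\begin{pmatrix}0&N\\N'&0\end{pmatrix},\quad\widehat H=H+\Delta,\quad\mathbf a=\sqrt T\binom{\iota_t}0,\quad\mathbf b=\sqrt n\binom0{u_i}.$$
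For $k=2,3$ put $f_k(x)=x^{-k}\phi(x^2)$. This is a rescaling of a fixed smooth function that is integrable together with all its derivatives. So $f_k(x)=\int e^{\mathrm i\theta x}\widehat f_k(\theta)d\theta$, and $\int(1+\theta^2)|\widehat f_k|$ is bounded by a power of $1/\tau$. Duhamel's formula gives
$$\|f_k(\widehat H)-f_k(H)\|=O^*(\eta),\qquad\|f_3(\widehat H)-f_3(H)-\mathcal L\|=O^*(\eta^2),\tag{C.2}$$
where
$$\mathcal L=\int\mathrm i\theta\widehat f_3(\theta)\int_0^1e^{\mathrm i\theta xH}\Delta e^{\mathrm i\theta(1-x)H}dx\,d\theta.$$
The case $k=2$ gives the three norm bounds.

The estimator equals
$$\mathbf a'\widehat H\phi(\widehat H^2)\mathbf b=(\widehat H^2\mathbf a)'f_3(\widehat H)(\widehat H^2\mathbf b).$$
The vectors $H\mathbf a$ and $\Delta\mathbf a$ have norm $O_P(\sqrt d)$. The vectors $H\mathbf b$ and $\Delta\mathbf b$ have norm $O_P(1)$. By Lemma C.1(i), both $\|H\Delta\mathbf a\|=n^{-1/2}\|G\Xi_t\|$ and $\|H\Delta\mathbf b\|=T^{-1/2}\|G'\xi^i\|$ are $O_P(\eta)$. Hence $\mathcal R=\widehat H^2-H^2=H\Delta+\Delta H+\Delta^2$ satisfies
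$$\|\mathcal R\mathbf a\|=O_P(\sqrt d\,\eta),\qquad\|\mathcal R\mathbf b\|=O_P(\eta).$$
By (C.2), up to $O^*(\sqrt d\,\eta^2)=O^*(d^{3/2}/m)$, the estimator is
$$\mathbf a'H\phi(H^2)\mathbf b+\mathbf a'\mathcal RH^2f_3(H)\mathbf b+\mathbf a'H^2f_3(H)\mathcal R\mathbf b+(H^2\mathbf a)'\mathcal L(H^2\mathbf b).$$
The first term is $\sum_sP_{ts}\chi_{is}$. The last is $O^*(\sqrt d\,\eta^2)$, by Lemma C.1(iv) and Minkowski's inequality. Expanding $\mathcal R$ in the middle terms gives three pairs.

1. The terms $\mathbf a'\Delta\phi(H^2)\mathbf b$ and $\mathbf a'\phi(H^2)\Delta\mathbf b$ equal $W'\Xi_t$ and $\sum_sP_{ts}\xi_{is}$.
2. The term $(H\mathbf a)'\Delta H^2f_3(H)\mathbf b$ and its mirror image are $O^*(\sqrt d\,\eta^2)$ by Lemma C.1(iv).
3. The terms with $\Delta^2$ are those of Lemma C.1(v), with $k=\sqrt n\psi(\widetilde\Sigma)u_i$ and $k=\sqrt T\psi(GG')\iota_t$. Since $\psi(x)\le C\tau^{-3/2}\sqrt x$, these vectors have norms $O^*(1)$ and $O^*(\sqrt d)$. So both terms are $O^*(d^{3/2}/m)$. ∎

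**Lemma C.5 (Bias).** *Let $Q=1_{[0,c_0]}(\Sigma)$ and $\widetilde Q=1_{[0,\tau]}(\widetilde\Sigma)$, and suppose that $\nu\to0$. Let $w$ be deterministic and bounded, with $Qw=0$. Then $\mathbb E\|\widetilde Qw\|\le C\sqrt{d/T}$. If $\zeta_s=w'g_s+\varrho_s$ for a scalar filter $\varrho_s$ of the shocks, then*
$$\sum_sP_{ts}\zeta_s-\zeta_t=O_P(\|\varrho_t\|_{L^2})+o_P(\sqrt{d/T}).$$

*Proof.* Let $\tau\le c_0/2$, and take inverses on the range of $I-Q$. Iterating the identity $\widetilde Qw=\widetilde Q(\Sigma-\widetilde\Sigma)\Sigma^{-1}w+\widetilde\Sigma\widetilde Q\Sigma^{-1}w$ gives
$$\|\widetilde Qw\|\le\sum_{k\ge0}\tau^k\|(\widetilde\Sigma-\Sigma)\Sigma^{-k-1}w\|.$$
Lemma C.1(ii) yields the first claim. The same series gives $\|\widetilde Q1_{(2\tau,\infty)}(\Sigma)\|\le\|\widetilde\Sigma-\Sigma\|/\tau$. Hence
$$\|\widetilde Qg_t\|=O_P(\sqrt\nu)+O^*(d^{3/2}/\sqrt T)=o_P(1).$$

With $\widetilde\mu=T^{-1}\sum_sg_s\varrho_s$, we have
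$$\sum_sP_{ts}\zeta_s-\zeta_t=-g_t'(I-\phi(\widetilde\Sigma))w-\varrho_t+g_t'\psi(\widetilde\Sigma)\widetilde\mu.\tag{C.3}$$
The first term is at most $\|\widetilde Qg_t\|\|\widetilde Qw\|=o_P(\sqrt{d/T})$ in absolute value.

In the last term, replace $\widetilde\Sigma$ by $\Sigma$ and $\widetilde\mu$ by its mean. By Lemma C.1(ii), this costs $O^*(d^{3/2}/\sqrt T)\|\varrho_t\|_{L^2}$. What remains is the filter obtained by applying $\phi(M_J)$ to the coefficients of $\varrho_t$. Its $L^2$ norm is at most $\|\varrho_t\|_{L^2}$. ∎

**Lemma C.6 (Weights).** *For any window, $\max_s|P_{ts}|=O^*(dT^{-3/4})$ and $\max_l\|W_l\|=O^*(1/n)$. In both settings, $\|\sqrt nW-w_i\|=O^*(\eta)$. In Setting I, $T\|P_t\|^2\asymp_Pd$. In Setting F, $T\|P_t\|^2=x_t'\Gamma_x^+x_t+o_P(1)$.*

*Proof.* We have $|P_{ts}|\le2\|g_t\|\|g_s\|/(\tau T)$, and fourth moments give $\max_s\|g_s\|=O_P(\sqrt d\,T^{1/4})$. Next, $W_l=G_l'\psi(GG')Gu_i$, so Lemma C.1(iii) bounds $W_l$. With $\varrho_s=\varrho_{is}$,
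$$\sqrt nW-w_i=-(I-\phi(\widetilde\Sigma))w_i+\psi(\widetilde\Sigma)\widetilde\mu=O_P(\sqrt{d/T})+O^*(\rho).$$

The claim for Setting F follows from Lemma C.2(iii). In Setting I,
$$T\|P_t\|^2=g_t'(\phi\psi)(\widetilde\Sigma)g_t=g_t'(\phi\psi)(\Sigma)g_t+O^*(d^2/\sqrt T),$$
and the remainder is $o_P(d)$. The leading term is the quadratic form of $\phi^2(M_J)$ in $\varepsilon^t$. Its mean is $\operatorname{tr}\phi^2(\Sigma)\asymp d$, and its variance is $O(d)$ by Lemma C.1(i). Since $d\to\infty$, the claim follows. ∎

**Lemma C.7 (Estimated Weights and Residuals).** *Parts (i) and (ii) hold for any window, and part (iii) in both settings.*

- *(i) $|TP_t|_4=O^*(d)$ and $|T(\widehat P_t-P_t)|_4=O^*(d\eta)$.*
- *(ii) $|n(\widehat W-W)|_4=O^*(\eta)$.*
- *(iii) Over any deterministic product set of units $l$ and dates $s$, $|\widehat\chi_{ls}-\chi_{ls}|_4=O^*(\sqrt d\,\eta)$.*

*Proof.* The Frobenius norms of $\psi(\widetilde\Sigma)$, $\psi(GG')$ and $\Psi$ are $O^*(\sqrt d)$. We use this with Lemmas C.1(i) and C.4 throughout.

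(i) Put $k=\psi(\widetilde\Sigma)g_t$ and $\widehat k=\psi(\widehat\Sigma)z_t$. Then $\|k\|=O^*(\sqrt d)$ and $\|\widehat k-k\|=O^*(\sqrt d\,\eta)$. Now use $TP_{ts}=k'g_s$ and
$$T|\widehat P_{ts}-P_{ts}|\le\|\widehat k-k\|\|z_s\|+n^{-1/2}|k'\Xi_s|.$$

(ii) Put $k=T^{-1/2}\psi(GG')\chi^i$ and $\widehat k=T^{-1/2}\psi(ZZ')y^i$. Then $\|k\|=O^*(1)$ and $\|\widehat k-k\|=O^*(\eta)$. Now use
$$n|\widehat W_{lj}-W_{lj}|\le\|\widehat k-k\|\Big(\frac1T\sum_sy_{l,s-j}^2\Big)^{1/2}+T^{-1/2}\Big|\sum_sk_s\xi_{l,s-j}\Big|.$$

(iii) We have $\widehat\chi_{ls}=T^{-1/2}z_s'\widehat\Psi y^l$. Put $\widetilde\chi_{ls}=T^{-1/2}g_s'\Psi\chi^l$. Then
$$|\widehat\chi_{ls}-\widetilde\chi_{ls}|\le T^{-1/2}\|z_s\|\big(\|\widehat\Psi-\Psi\|\|y^l\|+\|\Psi\xi^l\|\big)+(nT)^{-1/2}|\Xi_s'\Psi\chi^l|,$$
and by (C.3),
$$|\widetilde\chi_{ls}-\chi_{ls}|\le\|g_s\|\big(\|\widetilde Qw_l\|+T^{-1/2}\|\Psi\|\|\varrho^l\|\big)+|\varrho_{ls}|.$$
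Write $w_l=\sum_{h,k}K_{lk}(h)w^{hk}$, where $w^{hk}=\Sigma^{-1}(I-Q)\mathbb E[g_t\varepsilon_{k,t-h}]$ has norm at most $c_0^{-1/2}$. Lemma C.5 gives
$$\max_l\|\widetilde Qw_l\|\le\sum_{h,k}a_h\|\widetilde Qw^{hk}\|=O_P(\sqrt{d/T}).$$
Also $\mathbb E\varrho_{ls}^4\le C\rho^4$ and $\rho=O(\eta)$. Over a product set, the averages of the product terms in the two bounds factorise. The remaining terms are bounded by their conditional or unconditional fourth moments. Each is $O^*(\sqrt d\,\eta)$. ∎
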